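\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bs}[1]{\dot{\mathfrak{B}}^{#1}_{p,1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Heat}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dl}{\dot{\Delta}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Local existence and uniqueness for the non-resistive MHD equations by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
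We give a short, self-contained proof of the theorem of Li, Tan and Yin on local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces. We remove the pressure by a gauge variable and then pass to Lagrangian coordinates. The system becomes a polynomial fixed point problem over the Banach algebra $\Bs{d/p}$, and one contraction gives both existence and uniqueness. The proof covers all $1\leq p<\infty$ at once.
\end{abstract}

\section{Introduction}

We study the motion of a viscous, perfectly conducting, incompressible fluid in $\R^d$, $d\geq2$:
\begin{equation}\label{mhd}\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=B\cdot\nabla B,\\
\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\\
\dv u=\dv B=0,\\
(u,B)|_{t=0}=(u_0,B_0).
\end{cases}\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $P$ the pressure.

Fefferman et al.\ \cite{F,F1} solved \eqref{mhd} locally in time in Sobolev spaces. Chemin et al.\ \cite{C} reached the Besov space $\mathfrak{B}^{d/2-1}_{2,1}\times\mathfrak{B}^{d/2}_{2,1}$ for $d=2,3$, with uniqueness for $d=3$, and Wan \cite{W} added uniqueness for $d=2$. Li, Tan and Yin \cite{LTY} proved existence and uniqueness in $\Bs{d/p-1}\times\Bs{d/p}$ for $1\leq p\leq2d$. Ye, Luo and Yin \cite{YLY} extended existence to all finite $p$ and proved continuous dependence for $p\leq 2d$. Recently, Guo \cite{G} obtained uniqueness and continuous dependence for $2d\leq p<\infty$.

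In \cite{LTY,YLY}, existence comes from transport estimates and compactness. Uniqueness comes from a second set of estimates, one derivative lower, closed by logarithmic interpolation and Osgood's lemma. In \cite{G}, existence is again a separate step. Two solutions are then compared in Lagrangian coordinates through a Stokes system with nonzero divergence, which requires compensated products and a closed graph construction to differentiate the constraint in time. Both approaches face the product of $\Bs{d/p}$ with $\Bs{d/p-1}$, which becomes borderline at $p=2d$. Our aim is a proof in which this product never occurs.

Let $\PP$ be the Leray projector. Instead of applying $\PP$ to the force in the momentum equation, we solve the heat equation first and project afterwards:
\begin{equation}\label{gauge}\begin{cases}
\partial_tW-\Delta W=\dv(B\otimes B-u\otimes u),\qquad u=\PP W,\\
\partial_tB+\dv(B\otimes u)=\dv(u\otimes B),\qquad \dv B=0,\\
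(W,B)|_{t=0}=(u_0,B_0).
\end{cases}\end{equation}
Along the flow of $u$, the field $B$ is explicit and $W$ solves a perturbed heat equation without pressure or constraint. The relation $u=\PP W$ becomes a div-curl system at each fixed time, and it is never differentiated in time. As a result, the contraction uses no product law except that $\Bs{d/p}$ is an algebra.

We prove the following statement.

\begin{theo}\label{main}
Let $d\geq2$ and $1\leq p<\infty$. Let $u_0\in\Bs{\frac dp-1}(\R^d)$ and $B_0\in\Bs{\frac dp}(\R^d)$ be divergence free, and put
\[
E^p_T=\Big(\mathcal{C}([0,T];\Bs{\frac dp-1})\cap L^1_T(\Bs{\frac dp+1})\Big)^d\times\Big(\mathcal{C}([0,T];\Bs{\frac dp})\Big)^d.
\]

(a) Local existence: for some $T>0$, the system \eqref{mhd} has a solution $(u,B)\in E^p_T$.

(b) Uniqueness: for every $T>0$, it has at most one solution in $E^p_T$.
\end{theo}

\begin{rema}
The case $p\leq2d$ is Theorem 1.1 of \cite{LTY}, and the case $p>2d$ is contained in \cite{YLY,G}. What is new here is the proof. It needs no Chemin--Lerner spaces, commutator estimates, compactness, logarithmic interpolation or Osgood lemma, and no estimate for the Stokes system. All the Besov estimates it uses are derived in Section 2 from the textbook inequalities \eqref{bern}--\eqref{decay}.
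\end{rema}

\begin{rema}
Several of the ideas are borrowed. Unknowns that differ from $u$ by a gradient go back to Kuz'min \cite{K} and Oseledets \cite{O}, and $W$ is the gauge variable of E and Liu \cite{EL}. Lagrangian contractions in critical Besov spaces are due to Danchin and Mucha \cite{DM}, who treated the inhomogeneous Navier--Stokes equations for $p<2d$. Constantin \cite{Co} used Lagrangian variables for non-resistive MHD in H\"older classes. That $\PP$ loses no derivative when conjugated by the flow is a key observation of Ebin and Marsden \cite{EM}. Our contribution is to combine the gauge variable with the flow in the system \eqref{fix} below.
\end{rema}

Section 2 contains three lemmas, on products, composition and the heat equation. Section 3 contains the proof of Theorem \ref{main}.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $L^q_T(Z)$ for $L^q(0,T;Z)$. We set $(Df)_{ij}=\partial_jf^i$, $\curl f=Df-(Df)^\top$, $(a\otimes b)_{ij}=a^ib^j$ and $(\dv G)^i=\sum_j\partial_jG_{ij}$. Equations hold in the sense of distributions, with the nonlinear terms of \eqref{mhd} in divergence form. For an equation $\partial_tf=\dv g$, the initial value is imposed by testing against $\mathcal{C}_c^\infty([0,T)\times\R^d)$. This is the usual meaning when $f$ is continuous in time.

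\section{Littlewood-Paley Analysis}

Let $(\dl_j)_{j\in\mathbb{Z}}$ be the usual homogeneous dyadic blocks, and let $\dot S_j=\sum_{l<j}\dl_l$. We use three inequalities from \cite[Lemmas 2.1, 2.2 and 2.4]{BCD}, each of which is Young's inequality for a rescaled kernel. If $1\leq p\leq q\leq\infty$, $k\in\mathbb{N}$, and $m$ is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $\kappa$, then
\begin{align}
\|D^kf\|_q&\leq C2^{j(k+\frac dp-\frac dq)}\|f\|_p\quad\text{if }\operatorname{supp}\hat f\subset\{|\xi|\leq 10\cdot2^j\},\label{bern}\\
\|m(-i\nabla)\dl_jf\|_p&\leq C2^{j\kappa}\|\dl_jf\|_p,\label{mult}\\
\|e^{t\Delta}\dl_jf\|_p&\leq Ce^{-c4^jt}\|\dl_jf\|_p.\label{decay}
\end{align}
From now on $1\leq p<\infty$ and $s=d/p$.

\begin{defi}
For $\sigma\in\R$, let $\|f\|_{\Bs{\sigma}}=\sum_j2^{j\sigma}\|\dl_jf\|_p$. For $\sigma\leq s$, the Banach space $\Bs{\sigma}$ consists of the tempered distributions $f=\sum_j\dl_jf$ for which this norm is finite. The condition $f\in\Bs{s+1}$ means $Df\in\Bs{s}$. We put
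\[
\A=\Bs{s},\qquad \E_T=\big\{v:\ \|v\|_{\E_T}=\|v\|_{L^2_T(\A)}+\|Dv\|_{L^1_T(\A)}<\infty\big\}.
\]
\end{defi}

By \eqref{bern}, the elements of $\A$ are continuous and vanish at infinity, $E^p_T\subset E^q_T$ for $p\leq q<\infty$, and
\begin{equation}\label{emb}
\sum_j\|\dl_jg\|_r\leq C\|g\|_{\Bs{\sigma}}\qquad\text{for }0\leq\sigma\leq s,\quad\frac1r=\frac1p-\frac\sigma d.
\end{equation}
By \eqref{mult}, $\|\dl_jh\|_p\leq C\min(\|h\|_p,2^{-jk}\|D^kh\|_p)$. Summation gives
\begin{equation}\label{interp}
\|h\|_{\Bs{\sigma}}\leq C\|h\|_p^{1-\sigma/k}\|D^kh\|_p^{\sigma/k}\qquad\text{for }0<\sigma<k.
\end{equation}
The complementary projectors $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=\Delta^{-1}\dv\curl$ are defined block by block. By \eqref{mult} they are bounded on $\Bs{\sigma}$ and on $\E_T$, and for $f\in\A$,
\begin{equation}\label{divcurl}
\|D\QQ f\|_\A\leq C\|\dv f\|_\A,\qquad\|D\PP f\|_\A\leq C\|\curl f\|_\A.
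\end{equation}
Moreover, $\QQ f=0$ exactly when $\dv f=0$, and $\PP f=0$ exactly when $\curl f=0$.

The next three lemmas are of a standard kind, and we prove them in full.

\begin{lemm}\label{prod}
If $0<\sigma\leq s$, then $\|fg\|_{\Bs{\sigma}}\leq C\|f\|_\A\|g\|_{\Bs{\sigma}}$. In particular, $\A$ is a Banach algebra.
\end{lemm}

\begin{proof}
Take $r$ as in \eqref{emb}. Telescoping $\dot S_jf\,\dot S_jg$ gives $fg=\sum_jh_j$ in $L^r$, where $h_j=\dl_jf\,\dot S_{j+1}g+\dot S_jf\,\dl_jg$. By H\"older's inequality, \eqref{bern} and \eqref{emb},
\begin{align*}
\|h_j\|_p&\leq\|\dl_jf\|_{d/\sigma}\|\dot S_{j+1}g\|_r+\|\dot S_jf\|_\infty\|\dl_jg\|_p\\
&\leq C2^{j(s-\sigma)}\|\dl_jf\|_p\|g\|_{\Bs{\sigma}}+C\|f\|_\A\|\dl_jg\|_p.
\end{align*}
By \eqref{bern} and \eqref{interp}, $\|h_j\|_{\Bs{\sigma}}\leq C2^{j\sigma}\|h_j\|_p$. Now sum over $j$.
\end{proof}

\begin{lemm}\label{comp}
Let $(Y_t)_{0\leq t\leq T}$ be volume preserving $\mathcal{C}^1$ diffeomorphisms of $\R^d$ such that $DY_t$ is uniformly bounded and $t\mapsto Y_t-\mathrm{Id}$ is continuous into $L^\infty$. If $s\geq1$, assume also that $DY_t=N_t\circ Y_t$ with $N_t-I$ bounded in $\A$. Then $f(t)\mapsto f(t)\circ Y_t$ maps each of $L^1_T(\A)$, $L^2_T(\A)$ and $\mathcal{C}([0,T];\A)$ into itself.
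\end{lemm}

\begin{proof}
It suffices to show, for a fixed $f\in\A$, that $t\mapsto f\circ Y_t$ is continuous into $\A$ with norm at most $C\|f\|_\A$. Let $f_j=\dl_jf$ and $k=\lfloor s\rfloor+1$. We claim that
\begin{equation}\label{block}
\|f_j\circ Y_t\|_p=\|f_j\|_p,\qquad\|D^k(f_j\circ Y_t)\|_p\leq C2^{jk}\|f_j\|_p.
\end{equation}
The equality holds because $Y_t$ preserves volume. For $k=1$ the inequality follows from the chain rule. For $k\geq2$, write $\partial_i(g\circ Y_t)=(L_ig)\circ Y_t$ with $L_i=\sum_l(N_t)_{li}\partial_l$. Since $k-1\leq s$, Lemma \ref{prod} gives
\[
\|L_if_j\|_{\Bs{k-1}}\leq C\|Df_j\|_{\Bs{k-1}}\leq C2^{jk}\|f_j\|_p.
\]
It also shows that $L_i$ maps $\Bs{n+1}$ into $\Bs{n}$ for $1\leq n\leq k-2$. Finally, $L_i$ maps $\Bs{1}$ into $L^p$, since $N_t$ is bounded. All the intermediate functions lie in $W^{1,1}_{\mathrm{loc}}$ by \eqref{emb}, so the chain rule applies $k$ times, and \eqref{block} follows.

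By \eqref{interp} and \eqref{block}, $\|f_j\circ Y_t\|_\A\leq C2^{js}\|f_j\|_p$. Hence $f\circ Y_t=\sum_jf_j\circ Y_t$ converges in $\A$ uniformly in $t$, with the required bound. Each term is continuous in $t$ into $L^p$, by the density of $\mathcal{C}_c$ in $L^p$. By \eqref{interp} and \eqref{block}, it is then continuous into $\A$.
\end{proof}

\begin{lemm}\label{heat}
For $a\in\Bs{s-1}$ and $G\in L^1_T(\A)$, the function
\[
\Heat(a,G)=e^{t\Delta}a+\int_0^te^{(t-\tau)\Delta}\dv G(\tau)\dd\tau
\]
belongs to $\mathcal{C}([0,T];\Bs{s-1})\cap\E_T$. With $C$ independent of $T$,
\[
\|\Heat(a,G)\|_{\E_T}\leq C\big(\|a\|_{\Bs{s-1}}+\|G\|_{L^1_T(\A)}\big).
\]
It is the only solution in $L^1_T(L^\infty)$ of $\partial_th-\Delta h=\dv G$, $h(0)=a$.
\end{lemm}

\begin{proof}
Let $h=\Heat(a,G)$. By \eqref{bern}, \eqref{decay} and Young's inequality in time,
\[
2^{j(s-1+\frac2q)}\|\dl_jh\|_{L^q_T(L^p)}\leq C2^{j(s-1)}\|\dl_ja\|_p+C2^{js}\|\dl_jG\|_{L^1_T(L^p)}
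\]
for $q=1,2,\infty$. Summing over $j$ gives the bound. It also gives the continuity, because each $\dl_jh$ is continuous into $L^p$. The difference of two solutions in $L^1_T(L^\infty)$ can be tested against solutions of the backward heat equation with source in $\mathcal{C}_c^\infty$, so it vanishes.
\end{proof}

\section{Existence and uniqueness in homogeneous Besov spaces}

The proof of Theorem \ref{main} has four steps. We write \eqref{gauge} as a fixed point problem, solve that problem, and deduce existence and then uniqueness.

\medskip
\noindent\textbf{Step 1: The Lagrangian system.} For a vector field $v\in\E_T$, put
\[
X(t,y)=y+\int_0^tv(\tau,y)\dd\tau,\qquad F=DX=I+\int_0^tDv\dd\tau,\qquad M=\adj F.
\]
The entries of $M$ are polynomials in those of $F$, and $MF=(\det F)I$. Thus $F-I$ and $M-I$ belong to $\mathcal{C}([0,T];\A)$. For every $\mathcal{C}^1$ vector field $z$,
\begin{equation}\label{null}
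\dv(Mz)=\tr(M\,Dz),\qquad\curl(F^\top z)=F^\top Dz-(Dz)^\top F.
\end{equation}
The first formula is Piola's identity, and the second follows from the symmetry of $D^2X$. Both pass from smooth maps $X$ to $\mathcal{C}^1$ maps by mollification. The point is that no derivative falls on $M$ or $F$.

For $(v,w)\in\E_T\times\E_T$, define
\begin{align*}
G(v,w)&=Dw\,(MM^\top-I)+(w-v)\otimes Mv+FB_0\otimes B_0,\\
K(v,w)&=\QQ\big((I-M)v\big)+\PP\big((F-I)^\top(w-v)\big).
\end{align*}
The system we shall solve is
\begin{equation}\label{fix}
w=\Heat\big(u_0,G(v,w)\big),\qquad v=\PP w+K(v,w).
\end{equation}
Since $\PP w+K-v=\PP(F^\top(w-v))-\QQ(Mv)$, its second equation is equivalent to
\begin{equation}\label{constraint}
\dv(Mv)=0,\qquad\curl\big(F^\top(w-v)\big)=0.
\end{equation}
We write $\bar f(t,y)=f(t,X(t,y))$.

\begin{lemm}\label{equiv}
Let $v,w\in\E_T$, and suppose that every $X(t,\cdot)$ is a diffeomorphism of $\R^d$ with $\det F=1$. Let $u,W\in L^2_T(\A)$ satisfy $\bar u=v$ and $\bar W=w$, and let $B\in\mathcal{C}([0,T];\A)$. Then $(u,W,B)$ solves \eqref{gauge} if and only if $\bar B=FB_0$ and $(v,w)$ solves \eqref{fix}.
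\end{lemm}

\begin{proof}
Here $M=F^{-1}$, so that $\overline{Df}=D\bar f\,M$. We first transform a general conservation law. For $f\in L^2_T(L^\infty)$, $g\in L^1_T(L^\infty)$ and a test field $\phi$, the substitution $x=X(t,y)$ gives
\[
\iint\big(f\cdot(\partial_t\phi+u\cdot\nabla\phi)-g:D\phi\big)\dd x\dd t=\iint\big(\bar f\cdot\partial_t\bar\phi-\bar gM^\top:D\bar\phi\big)\dd y\dd t,
\]
and $\bar\phi(0)=\phi(0)$. By mollification, the weak formulations extend to all compactly supported $\phi$ with $\phi,D\phi$ continuous and $\partial_t\phi\in L^2$. This includes the initial terms, as $B_0$ is bounded and $u_0$ is the divergence of $D\Delta^{-1}u_0\in\A$. If one of $\phi,\bar\phi$ is smooth, the other lies in this class. Indeed, $X$ and its spatial inverse $Y$ have jointly continuous space derivatives and are absolutely continuous in time, with $\partial_tX=v$ and $\partial_tY=-(Mv)\circ Y$. Hence, with the same initial value $u_0$ or $B_0$ on both sides,
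\begin{equation}\label{rule}
\partial_tf+\dv(f\otimes u)=\dv g\quad\Longleftrightarrow\quad\partial_t\bar f=\dv(\bar gM^\top).
\end{equation}
The same substitution at a fixed time shows that $\dv B=0$ if and only if $\dv(M\bar B)=0$. We now take the equations of \eqref{gauge} in turn.

\emph{The magnetic field.} By \eqref{rule} with $g=u\otimes B$, the equations for $B$ are equivalent to
\[
\dv(M\bar B)=0,\qquad\partial_t\bar B=\dv(v\otimes M\bar B)=Dv\,M\bar B,\qquad\bar B(0)=B_0.
\]
For each $y$ this contains a linear ordinary differential equation, whose only solution is Cauchy's formula $\bar B=FB_0$. Conversely, $\bar B=FB_0$ satisfies all three conditions, since $M\bar B=B_0$ is divergence free.

\emph{The heat equation.} The equation for $W$ is the left side of \eqref{rule} with $f=W$ and $g=DW+B\otimes B+(W-u)\otimes u$. When $\bar B=FB_0$, we have $\bar gM^\top=Dw+G(v,w)$, and $G(v,w)\in L^1_T(\A)$ by Lemma \ref{prod}. By Lemma \ref{heat}, the equation for $W$ is therefore equivalent to the first equation of \eqref{fix}.

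\emph{The projection.} The relation $u=\PP W$ means that $\dv u=0$ and $\curl(W-u)=0$. By \eqref{null} and the chain rule,
\[
\dv(Mv)=\overline{\dv u},\qquad\curl\big(F^\top(w-v)\big)=F^\top\,\overline{\curl(W-u)}\,F.
\]
So $u=\PP W$ is equivalent to \eqref{constraint}.
\end{proof}

\noindent\textbf{Step 2: The contraction.} Give $V=(v,w)\in\E_T\times\E_T$ the norm $\|V\|=\|v\|_{\E_T}+\|w\|_{\E_T}$. The solutions of \eqref{fix} are the fixed points of
\[
\Phi(V)=\big(\PP\tilde w+K(V),\,\tilde w\big),\qquad\text{where }\tilde w=\Heat\big(u_0,G(V)\big).
\]
Consider the ball $\|V\|\leq\rho$ with $\rho\leq1$, and let $\delta$ denote the difference between the values at two of its points. In this step the constants depend only on $d$ and $p$.

Since $\A$ is an algebra, each quantity in the list
\begin{align*}
F-I,\quad M-I,\quad MM^\top-I&\qquad\text{in }L^\infty_T(\A),\\
v,\quad w-v,\quad Mv&\qquad\text{in }L^2_T(\A),\\
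Dv,\quad Dw,\quad D(w-v)&\qquad\text{in }L^1_T(\A)
\end{align*}
has norm at most $C\rho$, and its difference has norm at most $C\|\delta V\|$. The first two terms of $G$ are products of two such quantities, and the third is affine in $F$. Hence
\[
\|\delta G\|_{L^1_T(\A)}\leq C\big(\rho+T\|B_0\|_\A^2\big)\|\delta V\|.
\]
The fields $(I-M)v$ and $(F-I)^\top(w-v)$ are also such products, in $L^2_T(\A)$. By \eqref{null}, so are the terms of
\begin{align*}
\dv\big((I-M)v\big)&=\tr\big((I-M)Dv\big),\\
\curl\big((F-I)^\top(w-v)\big)&=(F-I)^\top D(w-v)-\big(D(w-v)\big)^\top(F-I),
\end{align*}
in $L^1_T(\A)$. Thus \eqref{divcurl} gives $\|\delta K\|_{\E_T}\leq C\rho\|\delta V\|$. Also $G(0)=B_0\otimes B_0$ and $K(0)=0$. By Lemma \ref{heat}, there is $C_1\geq1$ such that
\[
\|\delta\Phi\|\leq C_1\big(\rho+T\|B_0\|_\A^2\big)\|\delta V\|,\qquad\|\Phi(0)\|\leq C_1\big(\|e^{t\Delta}u_0\|_{\E_T}+T\|B_0\|_\A^2\big).
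\]
Fix $\rho\leq1/(4C_1)$ so small that the operator norm of $F-I$ is everywhere at most $1/2$ when $\|V\|\leq\rho$. By Lemma \ref{heat} and dominated convergence, all small $T>0$ satisfy
\begin{equation}\label{time}
C_1\big(\|e^{t\Delta}u_0\|_{\E_T}+T\|B_0\|_\A^2\big)\leq\rho/2.
\end{equation}
For such $T$, the map $\Phi$ is $\frac12$-Lipschitz on the ball and sends it into itself. So \eqref{fix} has exactly one solution with $\|V\|\leq\rho$.

\medskip
\noindent\textbf{Step 3: Existence.} Let $(v,w)$ be this solution. Since $|F-I|\leq1/2$, each $X(t,\cdot)$ is a $\mathcal{C}^1$ diffeomorphism of $\R^d$ with a $2$-Lipschitz inverse $Y_t$. By Jacobi's formula, \eqref{null} and \eqref{constraint},
\[
\partial_t\det F=\tr(M\,Dv)=\dv(Mv)=0,
\]
so $\det F=1$. Moreover, $DY_t=M(t)\circ Y_t$ and $\|Y_t-Y_{t'}\|_\infty\leq2\|X(t)-X(t')\|_\infty$. Lemma \ref{comp} therefore shows that
\[
u=v\circ Y\in L^2_T(\A),\qquad W=w\circ Y\in L^2_T(\A),\qquad B=(FB_0)\circ Y\in\mathcal{C}([0,T];\A).
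\]
By Lemma \ref{equiv}, these fields solve \eqref{gauge}.

Put $\Sigma=B\otimes B-u\otimes u\in L^1_T(\A)$. Lemma \ref{heat} gives $W=\Heat(u_0,\Sigma)$. Hence $u=\PP W$ belongs to $\mathcal{C}([0,T];\Bs{s-1})\cap\E_T$, with $u(0)=\PP u_0=u_0$. Applying $\PP$ to the equation for $W$, we find
\[
\partial_tu-\Delta u+\nabla P=\dv\Sigma,\qquad P=\Delta^{-1}\dv\dv\Sigma\in L^1_T(\A).
\]
Thus $(u,B)\in E^p_T$ solves \eqref{mhd}, which proves (a).

\medskip
\noindent\textbf{Step 4: Uniqueness.} As $E^p_T$ increases with $p$, we may assume that $p>d$, that is, $s<1$. Let $(u,B)\in E^p_T$ be any solution of \eqref{mhd}. We show that it comes from a solution of \eqref{fix}.

The Cauchy--Schwarz inequality gives $\|u\|_\A^2\leq\|u\|_{\Bs{s-1}}\|u\|_{\Bs{s+1}}$, so $u\in\E_T$. Define
\[
W=\Heat(u_0,B\otimes B-u\otimes u)\in\E_T.
\]
Then $\curl(W-u)\in L^1_T(L^\infty)$ solves the heat equation with zero source and zero initial value, so it vanishes by Lemma \ref{heat}. As $\dv u=0$, we get $u=\PP W$, and $(u,W,B)$ solves \eqref{gauge}.

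By the Cauchy--Lipschitz and Liouville theorems, $u$ has a flow $X$ of volume preserving $\mathcal{C}^1$ diffeomorphisms, with $F=DX$ bounded and $\|X(t)-X(t')\|_\infty\leq\int_{t'}^t\|u\|_\infty\dd\tau$ for $t'\leq t$. Since $s<1$, Lemma \ref{comp} applies to $X$. It shows that $v=\bar u$ and $w=\bar W$ lie in $L^2_T(\A)$, and that $\overline{Du}$ and $\overline{DW}$ lie in $L^1_T(\A)$. The Picard series for the linear equation
\[
\partial_tF=\overline{Du}\,F,\qquad F(0)=I,
\]
then converges in $I+\mathcal{C}([0,T];\A)$, because $\A$ is an algebra. So $Dv=\overline{Du}\,F$ and $Dw=\overline{DW}\,F$ lie in $L^1_T(\A)$, that is, $v,w\in\E_T$. By Lemma \ref{equiv}, $\bar B=FB_0$ and $(v,w)$ solves \eqref{fix}.

Now take two solutions in $E^p_T$ with the same data. For small $T'>0$, condition \eqref{time} holds on $[0,T']$, and both pairs $(v,w)$ have norm at most $\rho$ in $\E_{T'}\times\E_{T'}$. By Step 2 the pairs coincide there. Hence so do the flows $X$, and so do $u=v\circ X^{-1}$ and $B=(FB_0)\circ X^{-1}$.

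Finally, let $t_0$ be the supremum of the times up to which the two solutions agree. They agree at $t_0$ by continuity. If $t_0<T$, the argument above, started at $t_0$, makes them agree beyond $t_0$, a contradiction. This proves (b) and finishes the proof of Theorem \ref{main}.\qed

\end{document}
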